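\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The $p$-Laplacian equation in tubes and half-spaces]{Convergence to travelling waves and dipoles for the $p$-Laplacian equation in tubes and half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behaviour of compactly supported nonnegative solutions to the slow $p$-Laplacian diffusion equation in a tube and in a half-space, with zero boundary values. In a tube, the finite travelling wave in logarithmic time is unique up to translation and attracts both fronts of every solution, with constant shifts. In a half-space, there is a self-similar solution of the second kind which is unique up to scaling and attracts every solution. The free boundaries converge as well. In place of a conservation law, the proofs use time-shifted multiples of the special solution and a comparison lemma for limit orbits.
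\end{abstract}

\maketitle

\section{Introduction}

For $p>2$ and a compactly supported $u_0\ge0$, the large time behaviour of the solution to
\begin{align}
\partial_t u-\Delta_p u&=0, && (t,z)\in(0,\infty)\times\Omega,\label{a1}\\
u&=0, && (t,z)\in(0,\infty)\times\partial\Omega,\label{a2}\\
u(0)&=u_0, && z\in\Omega,\label{a3}
\end{align}
depends on the geometry of $\Omega\subset\RR^N$. Set $\nu:=1/(p-2)$. When $\Omega=\RR^N$, the mass is conserved and selects a Barenblatt solution \cite{KV}. When $\Omega$ is bounded, $t^\nu u(t)$ converges to the unique positive solution $f_\Omega$ of
\begin{equation}\label{a4}
-\Delta_p f_\Omega=\nu f_\Omega\ \text{ in }\Omega,\qquad f_\Omega=0\ \text{ on }\partial\Omega,
\end{equation}
see \cite{MV}. Lauren\c{c}ot and Stinner \cite{LS} extended this to equations with a gradient source, for which no Liapunov functional is known. Their idea is to multiply two candidate profiles by $(t+s)^{-\nu}$, with different values of $s$, and to apply the parabolic comparison principle. The resulting comparison lemma identifies the half-relaxed limits of the rescaled solution.

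Less is known in the two simplest intermediate geometries: the tube $\RR\times D$, where $D\subset\RR^{N-1}$ is a smooth bounded domain, and the half-space $\{z_N>0\}$. For the porous medium equation, solutions behave like travelling waves in the variable $\ln t$ in a tube \cite{V07,GG,AGQ} and like a self-similar dipole in a half-space \cite{HV}. That equation conserves the integral of the solution against a harmonic function vanishing on the boundary, which fixes the speed or the exponent. No such identity is available for \eqref{a1}. In a tube, Audrito and V\'azquez \cite{AV} constructed a finite wave and showed that its speed $c$ is the spreading speed, which locates the fronts up to $o(\ln t)$. On the half-line, the attractor is self-similar with an anomalous exponent \cite{BHV}, and a radial analogue governs some exterior problems \cite{IV}. In both cases the profile solves an ordinary differential equation. Anomalous profiles without symmetry are known for uniformly parabolic homogeneous equations in $\RR^N$ \cite{AT}, where the strong maximum principle applies.

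As far as we know, the uniqueness of the wave of \cite{AV} and the convergence of solutions to it have remained open, as has the half-space problem for $N\ge2$. We settle both for all $p>2$ and $N\ge2$:
\begin{description}
\item[(a)] in a tube, the finite wave is unique up to translation, and each front of each solution converges to a translate of it. The fronts are thereby located up to $o(1)$, see Theorem~\ref{th1};
\item[(b)] in a half-space, a self-similar solution with compact support exists, is unique up to scaling, and describes every solution for large times, see Theorem~\ref{th2}.
\end{description}

We first specify the terminology. In a tube we write $z=(x,y)\in\RR\times D$ and $f:=f_D$, viewed as a function of $z$ independent of $x$. We denote by $\mathcal C$ the set of nonzero, nonnegative, continuous, compactly supported functions on $\bar\Omega$ which vanish on $\partial\Omega$.

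\begin{definition}
A \emph{solution} is a nonnegative continuous weak solution to \eqref{a1} which satisfies \eqref{a2} and is bounded on compact time intervals.

In the tube, a \emph{finite wave} is a pair $(c,\Phi)$ such that $c>0$, $t^{-\nu}\Phi(x-c\ln t,y)$ is a solution for $t>0$, $\Phi$ vanishes for large $x$, and $\Phi\to f$ uniformly as $x\to-\infty$.

In the half-space, a \emph{dipole} is a pair $(\beta,\Phi)$ such that $\beta>0$, $\Phi\in\mathcal C$, $\partial_N\Phi(0)>0$, and $t^{-\alpha}\Phi(t^{-\beta}z)$ is a solution for $t>0$, where $\alpha:=\nu(1-p\beta)$.
\end{definition}

We begin with the tube, where a finite wave exists by \cite{AV}.

\begin{theorem}\label{th1}
Let $\Omega=\RR\times D$ and let $(c,\Phi)$ be a finite wave. Every finite wave has speed $c$ and its profile is a translate of $\Phi$. If $u_0\in\mathcal C$, there are $x_+,x_-\in\RR$ such that, for every $\e\in(0,1)$ and all large $t$,
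\begin{equation}\label{a5}
(1-\e)\,\Phi(\xi+\e,y)\le t^\nu u(t,x,y)\le(1+\e)\,\Phi(\xi-\e,y)
\end{equation}
for $\pm x\ge0$ and $y\in D$, where $\xi:=|x|-c\ln t-x_\pm$.
\end{theorem}

In particular, $t^\nu u-\Phi(\xi,y)\to0$ uniformly. Moreover, if $\Gamma(y):=\sup\{x:\Phi(x,y)>0\}$, then
\[
\sup\{x:u(t,x,y)>0\}=c\ln t+x_++\Gamma(y)+o(1)\quad\text{uniformly in }y\in D.
\]

For the half-space, we set $\Lambda_r\varphi(z):=r^{p\nu}\varphi(z/r)$ for $r>0$.

\begin{theorem}\label{th2}
Let $\Omega=\{z_N>0\}$. There is a dipole $(\beta,\Phi)$, and $\beta<1/(N(p-2)+p)$. If $u_0\in\mathcal C$, there is $\lambda>0$ such that, for every small $\e>0$ and all large $t$,
\begin{equation}\label{a6}
(1-\e)\,\Lambda_{\lambda-\e}\Phi(z)\le t^\alpha u(t,t^\beta z)\le(1+\e)\,\Lambda_{\lambda+\e}\Phi(z),\qquad z\in\Omega.
\end{equation}
Every solution $t^{-\alpha'}\Psi(t^{-\beta'}z)$ with $\Psi\in\mathcal C$ has $(\alpha',\beta')=(\alpha,\beta)$ and $\Psi=\Lambda_r\Phi$ for some $r>0$.
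\end{theorem}

The strategy comes from \cite{LS}. Time-shifted multiples of the special solution serve as barriers, a half-relaxed limit produces the dipole, and a comparison lemma takes the place of a Liapunov functional. The new difficulty is that the profiles now form a one-parameter family. The time shifts only convert an error in amplitude into an error in position, as do the barriers of Fife and McLeod \cite{FM}. To single out one profile we use the sliding method \cite{BN,BH}. A contact may then occur on the free boundary, at a critical point, or where the free boundary meets $\partial\Omega$, and the strong maximum principle fails at such points. However, the gradient vanishes at all of them. Nearby, the equation in the moving frame is dominated by its transport term, and a weighted energy estimate gives a maximum principle. No regularity of the free boundary is needed.

\medskip

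We close with some notation and known facts. We write $d(z):=\operatorname{dist}(z,\partial\Omega)$, and $C$ and $\kappa$ denote positive constants which may change from line to line. The function $v(\tau):=e^{\nu\tau}u(e^\tau)$ solves
\begin{equation}\label{R}
\partial_\tau v=\Delta_p v+\nu v\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
whose semigroup is denoted by $S(\tau)$. The following facts are stated for \eqref{a1} and carry over to \eqref{R}.
\begin{description}
\item[(F1)] The comparison principle holds for bounded continuous sub- and supersolutions, and \eqref{a1}--\eqref{a3} has a unique solution for $u_0\in\mathcal C$ \cite{DB}. Comparing $u$ with $\lambda u(\lambda^{p-2}t)$ shows that $t^\nu u$ is nondecreasing in $t$ for every solution defined for all $t>0$ \cite{BC}.
\item[(F2)] A bounded solution and its gradient are locally H\"older continuous up to a smooth part of the lateral boundary on which the solution vanishes. The local estimates depend only on $N$, $p$, the local supremum, and the regularity of the boundary \cite{DB,Li}.
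\item[(F3)] $|\nabla u|^{(p-2)/2}\nabla u\in L^2_{loc}(0,\infty;H^1_{loc}(\Omega))$ \cite[Chapter~VIII]{DB}.
\item[(F4)] In a smooth bounded domain $\mathcal O$, every nonzero solution satisfies $t^\nu u(t)\to f_{\mathcal O}$ uniformly \cite{MV}, hence in $C^1(\bar{\mathcal O})$ by (F2). Moreover, $f_{\mathcal O}\ge\kappa\operatorname{dist}(\cdot,\partial\mathcal O)$ \cite{V84}.
\end{description}
We say that a sequence converges \emph{locally} if it converges, together with its spatial gradient, uniformly on compact subsets of $\RR\times\bar\Omega$. Finally, with $J(\xi):=|\xi|^{p-2}\xi$, we set
\[
\A[v,\Psi]:=\int_0^1DJ(\nabla\Psi+s\nabla(v-\Psi))\,ds.
\]
This symmetric matrix satisfies $J(\nabla v)-J(\nabla\Psi)=\A\nabla(v-\Psi)$, and its eigenvalues are comparable to $(|\nabla v|+|\nabla\Psi|)^{p-2}$.

\section{A comparison lemma}

In this section and the next, $\Phi$ is the profile of a finite wave or of a dipole. We set
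\begin{align*}
G_a\varphi&:=\varphi(x-ca,y), & b&:=ce_1, & \alpha&:=\nu &&\text{in the tube},\\
G_a\varphi&:=\Lambda_{e^{\beta a}}\varphi, & b&:=\beta z, & \alpha&:=\nu(1-p\beta) &&\text{in the half-space},
\end{align*}
and $\Phi_a:=G_a\Phi$. The group $(G_a)$ commutes with $S$, and $\tau\mapsto\Phi_\tau$ solves \eqref{R}. If $v$ solves \eqref{R}, then $\hat v(\tau):=G_{-\tau}v(\tau)$ solves
\begin{equation}\label{M}
\partial_\tau v=\Delta_p v+b\cdot\nabla v+\alpha v\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
and every $\Phi_a$ is a steady state of \eqref{M}.

By (F1) and (F2), the map $a\mapsto\Phi_a$ is nondecreasing, and continuous with values in $W^{1,\infty}(\Omega)$. In the tube, (F2) and (F4) give
\begin{equation}\label{b1}
\Phi\le f,\qquad \nabla\Phi-\nabla f\to0\ \text{ and }\ \Phi/f\to1\ \text{ uniformly as }x\to-\infty.
\end{equation}
In the half-space, integrating the stationary equation gives
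\begin{equation}\label{b2}
(\alpha-N\beta)\int_\Omega\Phi=\int_{\partial\Omega}|\nabla\Phi|^{p-1}>0.
\end{equation}
Thus $\alpha>0$ in both cases. The set $P:=\{\Phi>0\}$ is connected: by monotonicity in $a$, each of its points can be joined within $P$ to a half-tube $\{x<-R\}\subset P$, or to a half-ball in $P$ centred at the origin.

\begin{lemma}\label{le1}
Let $v$ solve \eqref{M} for all $\tau\in\RR$ and satisfy $\Phi_{a_1}\le v\le\Phi_{a_2}$. Then there are $a\in[a_1,a_2]$ and a sequence $(\tau_n)$ such that $v(\tau_n+\cdot)\to\Phi_a$ locally.
\end{lemma}

The proof requires two auxiliary results. The first combines an integrability property of the type found by Damascelli and Sciunzi \cite{DS} with Moser's logarithmic estimate \cite{Mo}.

\begin{lemma}\label{le2}
Let $v\le\Phi$ solve \eqref{M} for all $\tau\in\RR$. If $v(0,z_*)=\Phi(z_*)$ and $\nabla v(0,z_*)=\nabla\Phi(z_*)\ne0$ for some $z_*\in\bar\Omega$, then $v\equiv\Phi$.
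\end{lemma}

\begin{proof}
We first show that $\rho:=|\nabla\Phi|^{p-2}$ satisfies
\begin{equation}\label{b3}
1/\rho\in L^1_{loc}(P).
\end{equation}
By (F3), $Y:=\rho^{1/2}\nabla\Phi\in H^1_{loc}(\Omega)$. Since $J(\nabla\Phi)=|Y|^{(p-2)/p}Y$, the continuous function $g:=b\cdot\nabla\Phi+\alpha\Phi=-\Delta_p\Phi$ satisfies $g^2\le C\rho|\nabla Y|^2$ a.e. At a critical point in $P$ we have $g=\alpha\Phi>0$. Hence $\kappa\le g^2+\rho\le C\rho\,(1+|\nabla Y|^2)$ a.e. on each compact subset of $P$, which proves \eqref{b3}.

Set $w:=\Phi-v\ge0$ and $\A:=\A[v,\Phi]$, so that
\[
\partial_\tau w=\operatorname{div}(\A\nabla w)+b\cdot\nabla w+\alpha w,\qquad \kappa\rho I\le\A\le CI.
\]
Let $B$ be a ball with closure in $P$ and suppose that $w(\tau_0)\not\equiv0$ in $B$. Let $\chi$ be a radially decreasing Lipschitz function which is positive in $B$, vanishes outside $B$, and has $\int\chi^2=1$. For $\e\in(0,1)$, put
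\[
\ell:=\ln(w+\e),\qquad L(\tau):=\int\chi^2\ell,\qquad E(\tau):=\int\chi^2\A\nabla\ell\cdot\nabla\ell.
\]
The weighted Poincar\'e inequality \cite{DK}, the Cauchy--Schwarz inequality and \eqref{b3} give
\[
\int\chi^2|\ell-L|\le C\int\chi^2|\nabla\ell|\le CE^{1/2}.
\]
Testing the equation with $\chi^2/(w+\e)$, we obtain
\[
L'\ge E-CE^{1/2}\ge E/2-C\ge\kappa\Big(\int\chi^2|\ell-L|\Big)^2-C,
\]
with constants independent of $\e$. By continuity, $w\ge\delta>0$ on a smaller ball during a time interval $[\tau_0,\tau_0+s]$. On that interval $L'\ge\kappa(\ln\delta-L)_+^2-C$, and $L'\ge-C$ at all times. Therefore, for each $\tau>\tau_0$, $L(\tau)$ is bounded from below independently of $\e$. Letting $\e\to0$ shows that $w(\tau)>0$ a.e. in $B$. As $P$ is connected and $w=0$ outside $P$, a chain of balls yields
\begin{equation}\label{b4}
w(\tau_0)\not\equiv0\quad\Longrightarrow\quad w(\tau)>0\ \text{ a.e. in $P$ for all }\tau>\tau_0.
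\end{equation}

Near $(0,z_*)$, neither gradient vanishes. By (F2) and Schauder theory, $v$ and $\Phi$ are classical solutions there, up to the boundary, and $w$ solves a linear uniformly parabolic equation with bounded coefficients. The strong maximum principle, together with Hopf's lemma if $z_*\in\partial\Omega$, provides $\tau_1\le0$ such that $w(\tau_1)$ vanishes on a ball near $z_*$. This ball lies in $P$, because $\Phi\ge0$ has no critical point in it. By \eqref{b4}, $w(\tau)\equiv0$ for $\tau<\tau_1$, and then for all $\tau$ by (F1).
\end{proof}

The second result expresses the stability of $f$ in the tube.

\begin{lemma}\label{le3}
There is $\delta_0>0$ with the following property. Let $I\subset\RR$ be an open interval, let $\Psi$ be either $f$ or some $\Phi_a$, and let $v$ be a $C^1$ function such that $|\nabla\Psi-\nabla f|+|\nabla v-\nabla f|\le\delta_0$ in $I\times D$. Then
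\[
\int\A[v,\Psi]\nabla W\cdot\nabla W\ge\Big(\nu+\frac14\Big)\int W^2,\qquad W\in H^1_0(I\times D).
\]
\end{lemma}

\begin{proof}
We may assume that $W\in C_c^\infty(I\times D)$. For small $\delta_0$, (F4) gives $\Psi\ge f/2$ in $I\times D$. We test the equation $-\Delta_p\Psi=\nu\Psi+c\,\partial_x\Psi$ with $pW^2/(2\Psi)$. Since $p\nu/2=\nu+1/2$, Young's inequality gives
\[
\Big(\nu+\frac12\Big)\int W^2\le\int\A\nabla W\cdot\nabla W+\int\frac{Q}{\Psi^2}\,W^2,
\]
where
\[
Q:=\frac{p^2}{4}\A^{-1}J(\nabla\Psi)\cdot J(\nabla\Psi)-\frac p2|\nabla\Psi|^p+\frac{pc}{2}\Psi\,|\partial_x\Psi|,
\]
and $Q:=0$ where $\nabla\Psi=0$. We always have $Q\le C(|\nabla\Psi|^p+\delta_0)$. By (F4), $f$ is bounded away from zero on $\{|\nabla f|\le\eta\}$, uniformly for small $\eta$. We can thus fix $\eta>0$ so that $Q\le\Psi^2/4$ on this set for all small $\delta_0$.

On $\{|\nabla f|\ge\eta\}$ we use the identity $DJ(\xi)\xi=(p-1)J(\xi)$. As $\delta_0\to0$, it shows that $Q$ converges uniformly to
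\[
\frac p2\Big(\frac{p}{2(p-1)}-1\Big)|\nabla f|^p,
\]
which is negative because $p>2$. Hence $Q\le\Psi^2/4$ everywhere for small $\delta_0$.
\end{proof}

We also need an energy identity. Let $v$ solve \eqref{M}, let $\Psi$ be a steady state, and let $w$ be $(v-\Psi)_+$ or $(\Psi-v)_+$. For a locally Lipschitz weight $\phi$ for which the integrals converge, testing with $w\phi^2$ gives
\begin{equation}\label{b5}
\begin{split}
\frac12\frac{d}{d\tau}\int w^2\phi^2={}&-\int\A\nabla(w\phi)\cdot\nabla(w\phi)+\int w^2\A\nabla\phi\cdot\nabla\phi\\
&+\int w^2\Big[\Big(\alpha-\frac{\operatorname{div}b}{2}\Big)\phi^2-\phi\,b\cdot\nabla\phi+\phi\,\partial_\tau\phi\Big],
\end{split}
\end{equation}
with $\A=\A[v,\Psi]$. It also holds for \eqref{R}, with $b=0$ and $\alpha=\nu$.

\begin{proof}[Proof of Lemma~\ref{le1}]
Let $a$ be the smallest number such that $v(\tau)\le\Phi_a$ for all $\tau$. Comparing supports shows that $a\ge a_1$. Applying $G_{-a}$, we may assume that $a=0$. Suppose that no sequence of time translates of $v$ converges locally to $\Phi$. We shall prove that
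\[
w:=(v-\Phi_{-\e})_+
\]
vanishes identically for some $\e>0$, which contradicts the choice of $a$.

We claim that, given $\eta>0$ and a compact set $\mathcal K\subset\bar\Omega$, we have for all small $\e$
\begin{equation}\label{b6}
|\nabla v|+|\nabla\Phi_{-\e}|\le\eta\quad\text{in }\{w>0\}\cap(\RR\times\mathcal K).
\end{equation}
Otherwise \eqref{b6} fails for some $\e_n\to0$ at points $(\tau_n,z_n)$. By (F2), we may assume that $z_n\to z_*$ and that $v(\tau_n+\cdot)$ converges locally to a solution $\tilde v\le\Phi$. We have
\[
0\le\Phi(z_n)-v(\tau_n,z_n)\le\|\nabla(\Phi-\Phi_{-\e_n})\|_\infty\,d(z_n).
\]
If $z_*\in\Omega$, then $\Phi-\tilde v(0)$ has a zero minimum at $z_*$. If $z_*\in\partial\Omega$, dividing by $d(z_n)$ shows that its normal derivative vanishes at $z_*$. In both cases $\tilde v(0,z_*)=\Phi(z_*)$ and $\nabla\tilde v(0,z_*)=\nabla\Phi(z_*)$, and this vector has length at least $\eta/2$. Lemma~\ref{le2} gives $\tilde v\equiv\Phi$, contrary to our assumption. This proves \eqref{b6}, and in particular $|\A|\le C\eta^{p-2}$ on that set, where $\A:=\A[v,\Phi_{-\e}]$.

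\medskip\noindent\textbf{Case 1: the half-space.} We take $\mathcal K=\supp\Phi$. Since $\partial_N\Phi(0)>0$, there is $r_0>0$ such that \eqref{b6} forces $w=0$ for $|z|\le r_0$, whenever $\eta$ and $\e$ are small. With $\phi=e^{k|z|}$, \eqref{b5} gives
\[
\frac12\frac{d}{d\tau}\int w^2\phi^2\le\big(C\eta^{p-2}k^2+\alpha-\beta kr_0\big)\int w^2\phi^2.
\]
We choose $k$ large, then $\eta$ small, and then $\e$ small, so that the coefficient is at most $-1$. As $\int w^2\phi^2$ is bounded for $\tau\in\RR$, it vanishes identically.

\medskip\noindent\textbf{Case 2: the tube.} By \eqref{b1}, (F2), and the bounds on $v$, there is $R$ such that Lemma~\ref{le3} applies to $v(\tau)$ and $\Phi_{-\e}$ on $I=(-\infty,1-R)$, for all $\tau\in\RR$ and $\e\in(0,1)$. We take $\mathcal K=\supp\Phi\cap\{x\ge-R\}$. Let $\phi=e^{m(x)}$, where $m'=k_0>0$ for $x<-R$ and $m'=k$ for $x>-R$, and let $\vartheta:=\frac\pi2\min\{(x+R)_+,1\}$.

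We add the identities \eqref{b5} for the weights $\phi\cos\vartheta$ and $\phi\sin\vartheta$, and apply Lemma~\ref{le3} to $W=w\phi\cos\vartheta$. This gives
\[
\frac12\frac{d}{d\tau}\int w^2\phi^2\le\int w^2\phi^2\Big[|\A|(m'^2+\vartheta'^2)+\nu-cm'-\Big(\nu+\frac14\Big)\cos^2\vartheta\Big].
\]
For $x<-R$, the bracket is at most $Ck_0^2-1/4$. For $x>-R$ and $w>0$, it is at most $C\eta^{p-2}(k^2+3)+\nu-ck$. We choose $k_0$ small and $k$ large, then $\eta$, and then $\e$, so that both bounds are at most $-1/8$. The integral $\int w^2\phi^2$ is bounded for $\tau\in\RR$, since $k_0>0$ and $w$ vanishes for large $x$. Hence $w\equiv0$.
\end{proof}

\section{Barriers and free boundaries}

For $\gamma\in(0,1]$, $K>-1$ and $\tau\ge0$, we set
\[
\theta_K(\tau):=(1+Ke^{-\gamma\tau})^{-\nu},\qquad\sigma_K(\tau):=\tau+\frac1\gamma\ln\frac{1+Ke^{-\gamma\tau}}{1+K}.
\]
Note that $\theta_K$ tends monotonically to $1$, that $\sigma_K(0)=0$, and that
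\begin{equation}\label{c1}
|\sigma_K(\tau)-\tau|\le|\ln(1+K)|/\gamma.
\end{equation}

\begin{lemma}\label{le4}
For $a\in\RR$, the function $W(\tau):=\theta_K(\tau)\,\Phi_{a+\sigma_K(\tau)}$ is a subsolution to \eqref{R} if $K\ge0$ and a supersolution if $K\le0$.
\end{lemma}

\begin{proof}
Since $\sigma_K'=\theta_K^{p-2}$ and $\theta_K'=\gamma\nu\theta_K(1-\theta_K^{p-2})$, we find
\[
\partial_\tau W-\Delta_pW-\nu W=(\gamma-1)\,\nu\,(1-\theta_K^{p-2})\,W.\qedhere
\]
\end{proof}

For $\gamma=1$, $W$ is an exact solution obtained by a shift of the original time $t$. It is the counterpart of the functions used in \cite[Lemma~2.1]{LS}. We next recall a local form of finite propagation.

\begin{lemma}\label{le5}
There is $c_0=c_0(N,p)>0$ with the following property. Let $v$ solve \eqref{R}, with $v\le M$ in $[\tau_0,\tau_0+s]\times(\Omega\cap B(z_0,2r))$ and $v(\tau_0)=0$ in $\Omega\cap B(z_0,2r)$. If $M^{p-2}(e^s-1)\le c_0r^p$, then $v=0$ in $[\tau_0,\tau_0+s]\times(\Omega\cap B(z_0,r))$.
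\end{lemma}

\begin{proof}
The function $u(t):=t^{-\nu}v(\tau_0+\ln t)$ solves \eqref{a1} and is at most $M$ in this ball for $1\le t\le1+T$, where $T:=e^s-1$. For a suitable $k=k(N,p)>0$, the function $k|z-z_1|^{p\nu}(1+2T-t)^{-\nu}$ also solves \eqref{a1}. If $c_0=k^{p-2}/2$, it is at least $M$ on $\partial B(z_1,r)$. For $z_1\in B(z_0,r)$, comparison in $\Omega\cap B(z_1,r)$ gives $u(t,z_1)=0$.
\end{proof}

The same barrier shows that solutions with $u_0\in\mathcal C$ remain compactly supported. We now show that the free boundary of the special solution never waits, even on $\partial\Omega$. The interior argument follows the pattern of \cite{CF}.

\begin{lemma}\label{le6}
If $a<a'$ and $z_0\in\supp\Phi_a$, then $\Phi_{a'}\ge\kappa d$ in a neighbourhood of $z_0$ in $\bar\Omega$, for some $\kappa>0$.
\end{lemma}

\begin{proof}
At the origin of the half-space this holds by the definition of a dipole. At any other point, $\Phi_{\tau_0}$ vanishes near $z_0$ for some $\tau_0<a$. Let $M(r)$ be the supremum of $\Phi_a$ over $\Omega\cap B(z_0,r)$, and recall that $\Phi_\tau\le\Phi_a$ for $\tau\le a$.

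Suppose that $M(r)\le Cr^{p\nu}$ for all small $r$. Then Lemma~\ref{le5} applies on $[\tau_0,a]$ with a time step independent of $r$. Halving the radius a finite number of times, we find that $\Phi_a$ vanishes near $z_0$, which is false. Thus $M(r)r^{-p\nu}$ is unbounded as $r\to0$. Taking successive records along dyadic radii, we obtain $r_j\to0$ with
\[
M(2r_j)\le2^{p\nu}M(r_j),\qquad\e_j:=r_j^pM(r_j)^{2-p}\to0.
\]
Put $U(t):=t^{-\nu}\Phi_{a+\ln t}$ and
\[
U_j(s,z):=U(1+\e_js,\,z_0+r_jz)/M(r_j).
\]
These functions solve \eqref{a1} in $\Omega_j:=(\Omega-z_0)/r_j$. They are uniformly bounded for $s\in[-1,0]$ and $|z|<2$, and the supremum of $U_j(0)$ over the unit ball is $1$. By (F2), along a subsequence, there is a fixed ball $B'\subset\Omega_j$ on which $U_j(0)\ge1/2$.

If $z_0\in\Omega$, let $\mathcal O$ be a ball containing $0$ and $B'$. If $z_0\in\partial\Omega$, let $\mathcal O$ be a ball which contains the centre of $B'$ and is tangent to $\partial\Omega_j$ at $0$ from inside. In both cases $\mathcal O$ can be chosen independent of $j$, and $\mathcal O\subset\Omega_j$ for large $j$. By (F4) and comparison in $\mathcal O$, there is $s_*$ independent of $j$ such that $U_j(s_*)\ge\kappa\operatorname{dist}(\cdot,\partial\mathcal O)$ in $\mathcal O$.

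For large $j$ we have $a+\ln(1+\e_js_*)<a'$. By monotonicity, $\Phi_{a'}(z_0)>0$ if $z_0\in\Omega$, and $\nabla\Phi_{a'}(z_0)\neq0$ if $z_0\in\partial\Omega$. The claim follows since $\Phi_{a'}$ is $C^1$ up to the boundary.
\end{proof}

We can now turn the convergence in Lemma~\ref{le1} into pointwise inequalities.

\begin{lemma}\label{le7}
Let $v$ solve \eqref{R} and let $\hat v(\tau)=G_{-\tau}v(\tau)$. Assume that $\hat v(\tau)\le C\Phi_{a_2}$ for large $\tau$, and that every local limit of $\hat v(s+\cdot)$ as $s\to\infty$ lies between $\Phi_{a_1}$ and $\Phi_{a_2}$. Then there are $a\in[a_1,a_2]$ and $\tau_n\to\infty$ such that, for every $\e\in(0,1)$ and every compact set $\mathcal K\subset\bar\Omega$, the inequalities
\begin{equation}\label{c2}
(1+\e)^{-\nu}\Phi_{a-\e}\le\hat v(\tau_n)\le(1-\e)^{-\nu}\Phi_{a+\e}
\end{equation}
hold in $\mathcal K$ for all large $n$.
\end{lemma}

\begin{proof}
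By (F2), local limits exist, and they solve \eqref{M} for all $\tau\in\RR$. Lemma~\ref{le1} and a diagonal argument give $a$ and $\tau_n\to\infty$ such that $\hat v(\tau_n+\cdot)\to\Phi_a$ locally. In particular,
\begin{equation}\label{c3}
|\hat v(\tau_n)-\Phi_a|\le o(1)\,d\quad\text{in }\mathcal K.
\end{equation}
By Lemma~\ref{le6}, $\Phi_a\ge\kappa d$ on $\mathcal K\cap\supp\Phi_{a-\e}$. On this set $\hat v(\tau_n)\ge(1-o(1))\Phi_a$, which gives the lower bound in \eqref{c2}.

Similarly, $\Phi_{a+\e}\ge\kappa d$ in a relatively open neighbourhood $\mathcal N$ of $\mathcal K\cap\supp\Phi_a$, so \eqref{c3} gives the upper bound in $\mathcal K\cap\mathcal N$. Let $z_0\in\mathcal K\setminus\mathcal N$. There are $r,T>0$ such that both $\Phi_a$ and $\Phi_{a_2-T}$ vanish in $B(z_0,2r)$. The functions $v_n(\tau):=G_\tau\hat v(\tau_n+\tau)$ solve \eqref{R} and vanish in this ball at $\tau=-T$. They converge locally to $\Phi_{a+\tau}$, which vanishes there for $\tau\in[-T,0]$. By Lemma~\ref{le5}, $\hat v(\tau_n)=v_n(0)$ vanishes in $B(z_0,r)$ for large $n$. Finitely many such balls cover $\mathcal K\setminus\mathcal N$.
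\end{proof}

\section{Large time behaviour: the tube}

Let $u_0\in\mathcal C$ and $v(\tau)=e^{\nu\tau}u(e^\tau)$. We first show that $v$ approaches $f$ exponentially fast on the section $\{x=0\}$. This separates the two fronts, so that each can be trapped between two waves.

\subsection{Upper and lower bounds}

\begin{lemma}\label{le8}
We have $v\le f$, and there is $\gamma\in(0,1]$ such that
\begin{equation}\label{d1}
v(\tau,0,y)\ge(1-Ce^{-\gamma\tau})f(y),\qquad\tau\ge0,\ y\in D.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is obtained as in \cite{LS}. Given $\eta>0$, we have $u_0\le\delta^{-\nu}f+\eta$ for small $\delta$. Hence $u\le(t+\delta)^{-\nu}f+\eta\le t^{-\nu}f+\eta$, and we let $\eta\to0$.

Let $(\mathcal O_n)$ be an increasing exhaustion of $\Omega$ by smooth domains compactly contained in $\Omega$. By (F1) and (F4), the functions $f_{\mathcal O_n}$, extended by zero, increase to a limit $f_*\le f$ which does not depend on the exhaustion. Thus $f_*$ is independent of $x$. It is positive and solves \eqref{a4} in $D$, so $f_*=f$. Using (F4) in $\mathcal O_n$ and Dini's theorem, we deduce that
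\begin{equation}\label{d2}
(f-S(\tau)\varphi)_+\to0\ \text{ uniformly on bounded sets, for every }\varphi\in\mathcal C.
\end{equation}

Fix $\varphi\in\mathcal C$, compactly supported in $\Omega$, with $\varphi\le v(0)/2\le f/2$. By \eqref{d2}, there is $T>0$ such that $S(T)\varphi\ge\varphi(\cdot-he_1)$ for $|h|\le1$. By induction, $v(nT)\ge\varphi(\cdot-he_1)$ for $|h|\le n$. Using \eqref{d2} again, we see that $f-v(\tau)\to0$ uniformly in $\{|x|\le\tau/(2T)\}$. Put $\mu:=1/(3T)$. By (F2), Lemma~\ref{le3} applies to $v(\tau)$ and $\Psi=f$ on $I=(-\mu\tau,\mu\tau)$ for large $\tau$.

We now use \eqref{b5} for \eqref{R}, with $w=f-v$ and $\phi=(e^{-k|x|}-e^{-k\mu\tau})_+$. Where $\phi>0$, we have $|\nabla\phi|=k(\phi+e^{-k\mu\tau})$ and $\partial_\tau\phi=k\mu e^{-k\mu\tau}$. For small $k>0$ and large $\tau$, we obtain
\[
\frac12\frac{d}{d\tau}\int w^2\phi^2\le-\frac18\int w^2\phi^2+C\tau e^{-2k\mu\tau}.
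\]
Thus $w$ decays exponentially in $L^2((-1,1)\times D)$. By interpolation with (F2), it decays exponentially in $C^1([-1,1]\times\bar D)$. Since $f\ge\kappa d$, this proves \eqref{d1}.
\end{proof}

From now on, $\theta_K$ and $\sigma_K$ are defined with this value of $\gamma$.

\begin{lemma}\label{le9}
Let $K\in(0,1)$ and $a\in\RR$.
\begin{enumerate}
\item[(i)] If $v(\tau_0)\le(1-K)^{-\nu}\Phi_a$ in $\Omega$, then $v(\tau_0+\tau)\le\theta_{-K}(\tau)\Phi_{a+\sigma_{-K}(\tau)}$ in $\Omega$ for $\tau\ge0$.
\item[(ii)] There is $\tau_K$, independent of $a$, such that the following holds for $\tau_0\ge\tau_K$. If $v(\tau_0)\ge(1+K)^{-\nu}\Phi_a$ in $\{x\ge0\}$, then $v(\tau_0+\tau)\ge\theta_K(\tau)\Phi_{a+\sigma_K(\tau)}$ in $\{x\ge0\}$ for $\tau\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{le4} and (F1). For (ii), note that $\theta_K(\tau)\le1-\kappa e^{-\gamma\tau}$, with $\kappa$ depending on $K$. By \eqref{d1} and $\Phi\le f$, the required inequality holds on $\{x=0\}$ for all $\tau\ge0$ once $\tau_0$ is large. We then compare in the half-tube $\{x>0\}$.
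\end{proof}

\subsection{Convergence}

We apply Lemma~\ref{le9} with $K=1/2$. The assumption in (i) holds for $\tau_0=0$ and large $a$, by \eqref{b1}, because $v(0)\le f$ has compact support. The assumption in (ii) holds for $\tau_0=\tau_{1/2}$ if $a$ is so negative that $\Phi_a$ vanishes in $\{x\ge0\}$. In view of \eqref{c1}, there are $a_1<a_2$ such that, as $\tau\to\infty$,
\begin{equation}\label{d3}
\hat v(\tau)\le(1+o(1))\Phi_{a_2}\ \text{ in }\Omega,\qquad\hat v(\tau)\ge(1-o(1))\Phi_{a_1}\ \text{ in }\{x\ge-c\tau\}.
\end{equation}
Let $a$ and $(\tau_n)$ be given by Lemma~\ref{le7}, and fix $\e\in(0,1/2)$. By \eqref{b1}, there is $R$ such that
\[
\Phi_{a_1}\ge(1+\e)^{-\nu/2}f\quad\text{and}\quad\Phi_{a+\e}\ge(1-\e)^\nu f\qquad\text{for }x\le-R.
\]
Since $\hat v\le f$, the upper bound in \eqref{c2} holds for $x\le-R$. By \eqref{d3} and $\Phi_{a-\e}\le f$, the lower bound holds for $-c\tau_n\le x\le-R$ and large $n$. For $x\ge-R$, both bounds follow from Lemma~\ref{le7} with $\mathcal K=\supp\Phi_{a_2}\cap\{x\ge-R\}$.

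We may therefore apply both parts of Lemma~\ref{le9} with $K=\e$ and $\tau_0=\tau_n$, for one large $n$. By \eqref{c1},
\begin{equation}\label{d4}
(1+\e)^{-\nu}\Phi_{a-C\e}\le\hat v(\tau)\le(1-\e)^{-\nu}\Phi_{a+C\e},\qquad\tau\ge\tau_n,
\end{equation}
in $\{x\ge-c\tau\}$, where $C$ depends only on $\gamma$. As $\e$ is arbitrary, this is \eqref{a5} for $x\ge0$, with $x_+=ca$. The case $x\le0$ follows by considering $u(t,-x,y)$.

\subsection{Uniqueness of the wave}

Let $(\tilde c,\tilde\Phi)$ be another finite wave. By \eqref{b1}, applied to both waves, $(3/2)^{-\nu}\Phi_{-a}\le\tilde\Phi\le2^\nu\Phi_a$ for large $a$. Lemma~\ref{le4} gives
\[
\theta_{1/2}(\tau)\Phi_{-a+\sigma_{1/2}(\tau)}\le\tilde\Phi(x-\tilde c\tau,y)\le\theta_{-1/2}(\tau)\Phi_{a+\sigma_{-1/2}(\tau)},\qquad\tau\ge0.
\]
Comparing the right ends of the supports and using \eqref{c1}, we find $\tilde c=c$. Letting $\tau\to\infty$ in the moving frame, we then see that $\tilde\Phi$ lies between two translates of $\Phi$. It is a steady state of \eqref{M}, so it is a translate of $\Phi$ by Lemma~\ref{le1}. This completes the proof of Theorem~\ref{th1}.

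\section{Large time behaviour: the half-space}

The dilations $\Lambda_r$ preserve order and commute with $S$. We use as a reference the function $\psi(z):=z_N(1-|z|)_+$, for which
\[
\Lambda_r\psi(z)=r^{2\nu}z_N(1-|z|/r)_+
\]
is nondecreasing in $r$. Every Lipschitz function in $\mathcal C$ lies below some $\Lambda_r\psi$.

\subsection{Upper and lower bounds}

We first observe that
\begin{equation}\label{e1}
S(\tau)\varphi\ge\Lambda_r\psi\quad\text{for all large }\tau,\text{ whenever }\varphi\in\mathcal C\text{ and }r>0.
\end{equation}
Indeed, let $\mathcal O$ be a smooth bounded domain with $\Omega\cap B(0,2)\subset\mathcal O\subset\Omega$. By (F4), $f_{R\mathcal O}=\Lambda_Rf_{\mathcal O}\ge\kappa R^{2\nu}z_N$ in $\Omega\cap B(0,R)$. For large $R$, the domain $R\mathcal O$ meets $\{\varphi>0\}$ and $f_{R\mathcal O}\ge2\Lambda_r\psi$. The $C^1$ convergence in (F4) and comparison in $R\mathcal O$ then give \eqref{e1}.

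\begin{lemma}\label{le10}
Let $u_0\in\mathcal C$ and $v(\tau)=e^{\nu\tau}u(e^\tau)$. There are $\beta>0$, $M>1$ and $T_1>0$ such that
\begin{equation}\label{e2}
\Lambda_{1/M}\psi\le\Lambda_{e^{-\beta\tau}}v(\tau)\le\Lambda_M\psi,\qquad\tau\ge T_1.
\end{equation}
\end{lemma}

\begin{proof}
Put $h(\tau):=\|v(\tau)\|_\infty^{1/(p\nu)}$. By (F1),
\[
0<h(\tau)\le h(\tau+s)\le e^{s/p}h(\tau),\qquad s\ge0.
\]
The solution $\Lambda_{1/h(\tau)}v$ is at most $1$ up to time $\tau$. By (F2), the function $v^*:=\Lambda_{1/h(\tau)}v(\tau)$ has a Lipschitz constant $L_0$ depending only on $N$ and $p$. It attains the value $1$ at a point $\zeta$ with $\zeta_N\ge1/L_0$, and
\[
v^*\ge\chi_\zeta:=(1-L_0|z-\zeta|)_+.
\]
Let $\zeta^0:=e_N/L_0$. By \eqref{e1}, $\|S(T)\chi_{\zeta^0}\|_\infty\ge2^{p\nu}$ for some $T>0$. Comparison in the half-space $\Omega+\zeta-\zeta^0\subset\Omega$ gives
\begin{equation}\label{e3}
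h(\tau+T)\ge2h(\tau).
\end{equation}

Let $R(\tau):=\max\{|z|:z\in\supp v(\tau)\}$. Lemma~\ref{le5} gives $R(\tau+1)\le R(\tau)+Ch(\tau+1)$. Summing and using \eqref{e3}, we obtain $R(\tau)\le Ch(\tau)$ for $\tau\ge0$. Hence $v^*\le\Lambda_C\psi$, and $\zeta$ stays in a compact subset of $\Omega$. By compactness, there are finitely many functions in $\mathcal C$ such that each $\chi_\zeta$ lies above one of them. So \eqref{e1} provides $T_1$, independent of $\tau\ge0$, with $S(T_1)v^*\ge\psi$. Since $h(\tau)\ge e^{-T_1/p}h(\tau+T_1)$, there is $M_1>1$ such that
\begin{equation}\label{e4}
\Lambda_{h(\tau)/M_1}\psi\le v(\tau)\le\Lambda_{M_1h(\tau)}\psi,\qquad\tau\ge T_1.
\end{equation}

Set $H(s):=\ln\big(h(T_1+s)/h(T_1)\big)$ for $s\ge0$. By \eqref{e4}, $v(T_1+s)$ lies between $\Lambda_rv(T_1)$ for $r=M_1^{-2}e^{H(s)}$ and for $r=M_1^2e^{H(s)}$. Applying $S(s')$ and taking the supremum gives
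\[
|H(s+s')-H(s)-H(s')|\le2\ln M_1.
\]
By Fekete's lemma, $\beta:=\lim_{s\to\infty}H(s)/s$ exists and $|H(s)-\beta s|\le2\ln M_1$. We have $\beta>0$ by \eqref{e3}, and \eqref{e2} follows from \eqref{e4}.
\end{proof}

\subsection{Existence of a dipole}

Fix one solution $v$ as in Lemma~\ref{le10}. Put $\hat v(\tau):=\Lambda_{e^{-\beta\tau}}v(\tau)$ and $\hat S(s):=\Lambda_{e^{-\beta s}}S(s)$. The semigroup $\hat S$ preserves order and is continuous for the uniform norm. By \eqref{e2} and (F2), the functions $\hat v(\tau)$, $\tau\ge T_1+1$, are uniformly Lipschitz and have supports in a fixed ball. The lower half-relaxed limit
\[
w_*:=\lim_{\tau\to\infty}\ \inf_{\tau'\ge\tau}\hat v(\tau')
\]
is therefore attained uniformly and belongs to $\mathcal C$. Since
\[
\hat S(s)\inf_{\tau'\ge\tau}\hat v(\tau')\le\inf_{\tau'\ge\tau}\hat v(\tau'+s),
\]
we have $\hat S(s)w_*\le w_*$. Hence $s\mapsto\hat S(s)w_*$ is nonincreasing.

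By \eqref{e2}, $w_*\ge\Lambda_{1/M}\psi\ge\Lambda_{1/M^2}\hat v(T_1)$, so that
\[
\hat S(s)w_*\ge\Lambda_{1/M^2}\hat v(T_1+s)\ge\Lambda_{1/M^3}\psi.
\]
By (F2), $\hat S(s)w_*$ converges uniformly as $s\to\infty$ to a fixed point $\Phi$ of $\hat S$, and
\begin{equation}\label{e5}
\Lambda_{1/M^3}\psi\le\Phi\le\Lambda_M\psi.
\end{equation}
Thus $(\beta,\Phi)$ is a dipole. The bound on $\beta$ in Theorem~\ref{th2} is equivalent to $\alpha>N\beta$, which is \eqref{b2}.

\subsection{Convergence}

Now let $u_0\in\mathcal C$ be arbitrary, and define $v$ and $\hat v$ as before. By \eqref{e1}, \eqref{e5} and (F2), at some large time $v$ lies between two of the functions $\Phi_a$. By comparison, $\Phi_{a_1}\le\hat v(\tau)\le\Phi_{a_2}$ for some $a_1<a_2$ and all large $\tau$.

Lemma~\ref{le7} with $\mathcal K=\supp\Phi_{a_2}$ gives \eqref{c2} in the whole of $\Omega$. Lemma~\ref{le4} with $\gamma=1$ and $K=\pm\e$ then gives \eqref{d4} in $\Omega$. As $\hat v(\ln t,z)=t^\alpha u(t,t^\beta z)$, this proves \eqref{a6} with $\lambda=e^{\beta a}$.

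Finally, let $U(t,z)=t^{-\alpha'}\Psi(t^{-\beta'}z)$ be a solution with $\Psi\in\mathcal C$. We apply \eqref{a6} to $u(t)=U(t+1)$. The size of the support gives $\beta'=\beta$, the supremum gives $\alpha'=\alpha$, and letting $t\to\infty$ gives $\Psi=\Lambda_\lambda\Phi$. This completes the proof of Theorem~\ref{th2}.

\end{document}
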